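\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\intx}{\mathring{X}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mci}{\mathcal I}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcg}{\mathcal G}
\newcommand{\mcu}{\mathcal U}
\newcommand{\mr}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\knsq}{\frac{\ka_0^2n^2}{4}}

\begin{document}
\title[Sharp High Energy Resolvent Estimates]{Sharp High Energy Resolvent Estimates on Conformally Compact Manifolds}
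\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every non-trapping conformally compact manifold the continued resolvent of the Laplacian is $O(|\la|^{-1})$ at high energy in strips of any height. The metric need not be even, the curvature at infinity may vary, and the estimate holds with the critical weights. The strips cannot be replaced by a larger region: every sequence in the lower half plane which avoids the imaginary axis, and whose imaginary parts tend to $-\infty$, consists of resonances of some negatively curved asymptotically hyperbolic metric on the ball. When there is trapping, we show that the weighted resolvent is controlled without loss by its cut-off to the trapped region.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected $C^\infty$ manifold of dimension $n+1$, $n\geq1$, with interior $\intx$ and boundary $Y$, and let $\rho$ be a boundary defining function. One calls $(\intx,g)$ a conformally compact manifold (CCM) when $\rho^2g$ extends to a $C^\infty$ Riemannian metric on $X$. Such a metric is complete, and at $y\in Y$ its sectional curvatures tend to $-\ka(y)^2$, where $\ka=|d\rho|_{\rho^2g}$. If $\ka$ is constant, one speaks of an asymptotically hyperbolic manifold (AHM). The manifold is non-trapping if every geodesic tends to $Y$ in both time directions.

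Put $\ka_0=\min_Y\ka$. By the work of Mazzeo \cite{Mazzeo}, the essential spectrum of the Laplacian $\Delta_g\geq0$ starts at $\ka_0^2n^2/4$, and one defines
\begin{gather*}
R(\la)=\Big(\Delta_g-\knsq-\la^2\Big)^{-1},\qquad \im\la>0,\quad \re\la\neq0.
\end{gather*}
This family was continued to the lower half plane by Mazzeo and Melrose \cite{MM} and Guillarmou \cite{Gui} for AHM, and by Borthwick \cite{Bor} for CCM. The poles of the continuation are called resonances. We are concerned with its size in the regions
\begin{gather*}
\mco_{M,K}=\{\la\in\mathbb C:\ \im\la>-M,\ |\re\la|>K\}.
\end{gather*}

High energy estimates on the real axis are due to Cardoso and Vodev \cite{CV,Vo1}; see also Chen and Hassell \cite{CH}. Melrose, S\'a Barreto and Vasy \cite{MSV} obtained polynomial bounds in strips for perturbations of hyperbolic space. For all non-trapping CCM, S\'a Barreto and Wang \cite{SW} proved that $R(\la)$ is holomorphic in $\mco_{M,K}$ for any $M$ and large $K$, and that $\|\rho^aR(\la)\rho^b\|\leq C|\la|^N$ there for some $N$ if $a,b>M/\ka_0$.

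The optimal exponent $N=-1$ has been reached under additional hypotheses. Vasy \cite{Vasy} proved it for non-trapping AHM with even metrics. Hora \cite{Hora} extended that method to metrics which are even to finite order, in a strip whose height is limited by this order. Y.~Wang \cite{YW} proved it for simply connected AHM of non-positive curvature with $n\geq2$, and stated that it should hold for all non-trapping AHM. We prove it for all non-trapping CCM, and we also determine the optimal weights and the optimal region.

The weights come from the indicial roots $\frac n2\pm i\mu$, where, for large $|\la|$,
\begin{gather*}
\mu(\la,y)=\frac{\la}{\ka(y)}\Big(1-\frac{n^2(\ka(y)^2-\ka_0^2)}{4\la^2}\Big)^{1/2}.
\end{gather*}
We extend $\mu$ to $X$ by means of a fixed collar and a real cut-off function. For $\nu>\frac12$ we set
\begin{gather*}
w_\la=\rho^{\alpha_\la}\lan\log\rho\ran^{-\nu},\qquad
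\alpha_\la=\begin{cases}-\im\mu(\la,\cdot)&\text{if }\im\la\leq0,\\ 0&\text{if }\im\la\geq0.\end{cases}
\end{gather*}
Since $\ka^2\re\mu\,\im\mu=\re\la\,\im\la$ on $Y$, in a strip below the real axis and for large $|\la|$ we have
\begin{gather}\label{alpha}
\alpha_\la=\frac{|\im\la|}{\ka}\Big(1+O\big((\ka-\ka_0)|\la|^{-2}\big)\Big)\leq\frac{|\im\la|}{\ka_0}\quad\text{on }Y.
\end{gather}
Let $H^j$ denote the Sobolev spaces of $(\intx,g)$. Our main result is the following.

\begin{theorem}\label{main}
Let $(\intx,g)$ be a non-trapping CCM, and let $M>0$ and $\nu>\frac12$. There exist $K,C>0$ such that $R(\la):C_c^\infty(\intx)\to\mcd'(\intx)$ continues holomorphically to $\mco_{M,K}$ and
\begin{gather}\label{main-est}
\|w_\la R(\la)w_\la\|_{L^2\to H^j}\leq C|\la|^{j-1},\qquad\la\in\mco_{M,K},\quad 0\leq j\leq2.
\end{gather}
In particular, if $a,b>M/\ka_0$, then $\rho^aR(\la)\rho^b$ is a holomorphic family of bounded operators on $L^2$, and $\|\rho^aR(\la)\rho^b\|\leq C_{a,b}|\la|^{-1}$ in $\mco_{M,K}$.
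\end{theorem}

Proposition \ref{optimal} shows that the power of $|\la|$ cannot be lowered, that $\alpha_\la$ cannot be decreased at any point of $Y$, and that the estimate fails for $\nu=\frac12$.

It remains to ask about the region. For non-trapping Euclidean problems one has resonance free regions of logarithmic size, see \cite{Mar} and \cite[Chapter 6]{DZ}. Such regions also exist for certain manifolds with cusps and funnels \cite{Dat}. The next result shows that nothing of this kind holds for general non-trapping AHM.

\begin{theorem}\label{prescribe}
Let $n\geq1$ and $\eps>0$, and let $(\la_j)$ be any sequence with
\begin{gather*}
\re\la_j\neq0,\qquad\im\la_j<0,\qquad\im\la_j\to-\infty.
\end{gather*}
There is a rotationally symmetric asymptotically hyperbolic metric $g$ on the ball of dimension $n+1$ such that every $\la_j$ is a resonance of $g$. Its sectional curvatures lie in $[-1-\eps,-1+\eps]$, and it agrees with the hyperbolic metric to infinite order at the boundary.
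\end{theorem}

These metrics are even, and for $\eps<1$ they are non-trapping by the Cartan--Hadamard theorem. So there is no function $\omega(t)\to\infty$ such that every non-trapping AHM is free of resonances in $\{\im\la>-\omega(|\re\la|)\}$ at high energy. Moreover, the number of resonances in a disk can grow faster than any given function of the radius. Thus J\'ez\'equel's polynomial bound for even metrics with analytic ends \cite{Jez} has no counterpart for $C^\infty$ metrics. The proof exploits the sensitivity of resonances to small distant perturbations, which is familiar from the study of black holes \cite{Nol}. Results in a similar spirit are known for Ruelle resonances \cite{Jez2} and for potentials on the half line \cite{BG}.

Finally, we allow arbitrary trapping. Theorem \ref{main} is the case $\chi=0$ of the following statement.

\begin{theorem}\label{general}
Let $(\intx,g)$ be a CCM, and let $\chi\in C_c^\infty(\intx;\mr)$ be such that every complete geodesic contained in a compact set meets $\{\chi\neq0\}$. Given $M>0$ and $\nu>\frac12$, there exist $K,C>0$ such that $R(\la)$ continues meromorphically to $\mco_{M,K}$, with the same poles as $\chi R(\la)\chi$, and away from the poles
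\begin{gather}\label{gen-est}
\|w_\la R(\la)w_\la\|_{L^2\to H^j}\leq C|\la|^j\big(|\la|^{-1}+\|\chi R(\la)\chi\|_{L^2\to L^2}\big),\qquad0\leq j\leq2.
\end{gather}
Suppose that $\la_0\in\mr$, $|\la_0|>K+1$, is not a pole, and let $N_0=1+|\la_0|\,\|\chi R(\la_0)\chi\|$. Then there are no poles in the disk $|\la-\la_0|<(CN_0)^{-1}$, and $\|\chi R(\la)\chi\|\leq CN_0|\la|^{-1}$ in this disk.
\end{theorem}

Related comparisons of cut-off resolvents are due to Bony and Petkov \cite{BP} and to Datchev and Vasy \cite{DV}. Resonance free regions were deduced from estimates on the real axis by Guillarmou \cite{Gui2} and Vodev \cite{Vo2}. As an example, W.~Wang \cite{WW} recently proved that $\|\chi R(\la)\chi\|\leq C\la^{-1}\log\la$ for large real $\la$ on negatively curved asymptotically hyperbolic surfaces, even or not. By Theorem \ref{general}, this bound persists, with the weights $w_\la$, for $\im\la>-c/\log|\la|$.

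We do not construct the Schwartz kernel of the resolvent, and we do not use the results of \cite{Bor,MM,SW}. Near $Y$ we factor the semiclassical operator $P$ into an incoming and an outgoing first order operator. Factorizations of this type are classical \cite{Nir}. The point here is to make the error small both in $h$ and to high order at the corner where $\rho$ and the rescaled tangential frequency vanish. The outgoing factor then defines a Volterra operator $T$ such that $\widetilde P=T^tPT$ is a damped operator on \emph{unweighted} $L^2$, and
\begin{gather*}
P^{-1}=T\widetilde P^{-1}T^t.
\end{gather*}
All the exponential growth of the continued resolvent is carried by $T$, which is bounded uniformly in $h$ between weighted spaces. The operator $\widetilde P$ is inverted with an escape function, in the manner of \cite{GM,Mar}.

\section{The semiclassical problem}\label{sec-setup}

Until the end of Section \ref{sec-est} we fix $M$, $\nu$ and $\chi$ as in Theorem \ref{general}. For a constant $\beta\geq1$, to be chosen in Lemma \ref{damped}, we consider
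\begin{gather*}
R_\beta(\la)=\Big(\Delta_g-\knsq-\la^2-i\beta\la\chi^2\Big)^{-1}.
\end{gather*}
In the non-trapping case $\chi=0$, and this is just $R(\la)$. Taking imaginary parts shows that $R_\beta(\la)$ exists when $\im\la>0$ and $\re\la\neq0$, and that
\begin{gather}\label{trivial}
\|R_\beta(\la)\|\leq(2|\re\la|\im\la)^{-1}.
\end{gather}
Complex conjugation exchanges $R_\beta(\la)$ and $R_\beta(-\bar\la)$, so we assume that $\re\la>0$. We write $\la=h^{-1}+\zeta$, where $h>0$ is small and $\zeta$ lies in a compact subset of $\mathbb C$.

Let $x$ be a boundary defining function which near $Y$ equals the distance to $Y$ for the metric $\rho^2g$. Put $k=\rho/x$ and $r=-\log x$. Then $k$ is smooth and positive on $X$, $k|_Y=\ka$, and on a collar $\{r\geq r_0\}$ we have
\begin{gather*}
\hat g:=k^2g=dr^2+x^{-2}H(x),
\end{gather*}
where $H(x)$ is a smooth family of metrics on $Y$. We take $r_0\geq1$ so large that $\chi$ vanishes near the collar. We shall increase $r_0$ a few more times, in a way that depends only on $g$ and $\nu$.

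Let $dy$ be the Riemannian density of $H(0)$, and let $dv$ be a smooth positive density on $\intx$ which equals $dr\,dy$ in the collar. Multiplication by $(d\mathrm{vol}_g/dv)^{1/2}$ defines a unitary map $\mcu$ from $L^2(d\mathrm{vol}_g)$ to $L^2(dv)$. We set
\begin{gather*}
P=h^2k^{-1}\mcu\Big(\Delta_g-\knsq-\la^2-i\beta\la\chi^2\Big)\mcu^{-1}k^{-1},
\end{gather*}
so that $R_\beta(\la)=h^2\mcu^{-1}k^{-1}P^{-1}k^{-1}\mcu$. Then
\begin{gather}\label{PP0}
P=P_0-(2h\zeta+h^2\zeta^2)k^{-2}-ih\beta(1+h\zeta)k^{-2}\chi^2,
\end{gather}
where $P_0$ is self-adjoint on $L^2(dv)$ and does not depend on $\zeta$ or $\beta$. Its semiclassical principal symbol is $p=k^{-2}(|\cdot|_g^2-1)$. On $\Sigma=\{p=0\}$, the flow of $H_p$ is a reparametrization of the geodesic flow.

We have $\Delta_g=k^{\frac{n+3}2}(\Delta_{\hat g}+W)k^{-\frac{n-1}2}$, where $W=-k^{\frac{n-1}2}\Delta_{\hat g}(k^{-\frac{n-1}2})\in xC^\infty(X)$. It follows that in the collar
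\begin{gather}\label{collar}
\begin{gathered}
P=(hD_r)^2+L,\qquad L=h^2x^2\Delta_x-m^2+(1+h\zeta)^2(\ka^{-2}-k^{-2})+h^2xW_1,\\
m=h\mu(\la,y)=(1+h\zeta)/\ka(y)+O(h^2).
\end{gathered}
\end{gather}
Here $W_1$ is real and smooth up to $x=0$, and $\Delta_x$ is the operator on $L^2(Y,dy)$ with quadratic form $\int|d_yu|^2_{H(x)}dy$.

We denote by $H_h^j$ the semiclassical Sobolev spaces, which in the collar are defined by $hD_r$ and $hxD_y$. The operator $P_0$ is uniformly elliptic and $\hat g$ has bounded geometry. Hence $(P_0\pm i)^{-1}:H_h^j\to H_h^{j+2}$ is bounded uniformly in $h$, for every $j\in\mathbb Z$.

We write $B^t$ for the transpose of $B$ with respect to the bilinear pairing on $Y$ or $\intx$. We also write $\re B=\frac12(B+B^*)$ and $\im B=\frac1{2i}(B-B^*)$. Note that $L^t=L$.

\section{Tangential operator spaces}\label{sec-spaces}

We use the semiclassical calculus on the closed manifold $Y$, see \cite[Chapters 4 and 14]{Zw}, with $hx$ as the small parameter. A family $B=B(r;h,\zeta)$ of operators on $Y$ is \emph{residual} if its kernel and all its derivatives in $(r,y,y')$ are $O((hx)^\infty)$. We say that $B\in\mca^d$ if, modulo a residual family, $B$ is a finite sum of operators
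\begin{gather*}
\chi_1\,b(x,y,hxD_y;h,\zeta)\,\chi_2
\end{gather*}
in coordinate patches. Here $b$ is a smooth function of $(x,h,\zeta)$, up to $x=0$ and $h=0$, with values in the Kohn--Nirenberg class $S^d$. We put $\mca=\bigcup_d\mca^d$.

The principal symbol $\sigma(B)=b|_{h=0}$ is a function of $x$, $\zeta$ and $(y,\eta)\in T^*Y$. If it vanishes, then $B\in h\mca^d$. We write $|\eta|=|\eta|_{H(0)}$. The following facts are standard.
\begin{itemize}
\item $\mca$ is a filtered algebra, closed under adjoints and transposes. It is also closed under $\p_r$, which acts on symbols as $-x\p_x-\eta\cdot\p_\eta$.
\item $[\mca^d,\mca^{d'}]\subset hx\mca^{d+d'-1}$, and $\sigma(\frac ih[B,B'])=x\{\sigma(B),\sigma(B')\}$.
\item Elements of $\mca^0$ are uniformly bounded on $L^2(Y)$. If $B\in\mca^0$ and $\re\sigma(B)\geq0$, then $\re B\geq-Ch$ (the sharp G{\aa}rding inequality).
\item Let $\Lambda=\Lambda(r)=h^2x^2\Delta_0$. If $\psi\in C_c^\infty(\mr)$, then $\psi(\Lambda)\in\mca^{-\infty}$ and its principal symbol is $\psi(|\eta|^2)$. If $\psi_1$ and $\psi_2$ have disjoint supports and $B\in\mca$, then $\psi_1(\Lambda)B\psi_2(\Lambda)$ is residual. Here one of the two functions may be a nonzero constant near infinity.
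\end{itemize}

We need a second filtration, by the order of vanishing at $(x,\eta)=0$. Let $\Diff_h^j$ consist of the operators on $Y$ which locally have the form $\sum_{|\gamma|\leq j}c_\gamma(y;h,\zeta)(hD_y)^\gamma$, with smooth coefficients that do not depend on $x$. Define
\begin{gather*}
\mcd^j=x^j\Diff_h^j,\qquad\mci^j=\operatorname{span}\{BD:\ B\in\mca,\ D\in\mcd^j\}.
\end{gather*}

\begin{lemma}\label{taylor}
The spaces $\mci^j$ are two-sided ideals, invariant under $\p_r$, adjoints and transposes, and $\mci^j\mci^{j'}\subset\mci^{j+j'}$. Every $B\in\mca^d$, $d\geq0$, can be written as
\begin{gather}\label{tay}
B=c+\sum_iB_iD_i,\qquad c=\lim_{x\to0}B1,\quad B_i\in\mca^d,\quad D_i\in\mcd^1.
\end{gather}
If $B\in\mci^j$, then $B\equiv x^jF$ modulo $\mci^{j+1}$, where $F\in\Diff_h^j$ is given by $F\varphi=\lim_{x\to0}x^{-j}B\varphi$ for $\varphi\in C^\infty(Y)$.
\end{lemma}
\begin{proof}
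The space $\mcd^j$ is spanned by products of $j$ elements of $\mcd^1$. It is invariant under adjoints and transposes, and $\p_rD=-jD$ for $D\in\mcd^j$. Since $[\mcd^1,\mca]\subset x\mca\subset\mci^1$, the first assertions follow.

To obtain \eqref{tay}, write each local symbol as $b=b|_{x=0,\eta=0}+xb_0+\sum_ib_i\eta_i$, and note that residual families are divisible by $x$. Applying \eqref{tay} to the left factors in the definition of $\mci^j$ gives $\mci^j=\mcd^j+\mci^{j+1}$. The formula for $F$ holds because elements of $\mci^{j+1}$ map $\varphi$ to $O(x^{j+1})$.
\end{proof}

In particular, $\mci^1=\{B\in\mca:\ \lim_{x\to0}B1=0\}$, and so $\mci^1\cap h\mca=h\mci^1$.

We fix a quantization by charts and let $\Op(b)$ be the average of the quantization of $b$ and its transpose. We only use it for symbols which are even in $\eta$. For these, $\Op(b)^t=\Op(b)$ and $\sigma(\Op(b))=b$. Moreover, $\Op(b)\in\mci^1$ if $b$ vanishes at $(x,\eta)=0$.

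\section{The construction of the factorization}\label{sec-fact}

For $\ell\in\mca^0$, put $D_\pm=hD_r\mp\ell$. By \eqref{collar}, in the collar we have
\begin{gather}\label{factor}
P=D_-D_++E,\qquad E=E(\ell)=L+\ell^2-ih\p_r\ell.
\end{gather}

\begin{prop}\label{riccati}
There exist constants $\delta,A>0$ and $M_1\geq1$, and a family $\ell=\ell^t\in\mca^0$ which is holomorphic in
\begin{gather*}
\zeta\in\Omega=\{|\re\zeta|\leq2,\ -M-1\leq\im\zeta\leq M_1+1\},
\end{gather*}
such that the following holds for small $h$.
\begin{enumerate}[(i)]
\item $\ell-m\in\mci^1\cap\mca^{-\infty}$. The symbol $\ell_0=\sigma(\ell)$ is real, independent of $\zeta$, and bounded below by a positive constant.
\item $\|h^{-1}\im\ell\|\leq A$ and $|\im\mu|\leq A$. If $\im\zeta\geq M_1$, then $h^{-1}\im\ell\geq1$.
\item $E=h^2E_1+E_2$, where $E_1\in\mci^N$ for an integer $N\geq2A+3$, $E_2\in\mca^2$, and $E_2\vartheta(\Lambda)$ is residual for every $\vartheta\in C_c^\infty((-\infty,4\delta))$.
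\end{enumerate}
\end{prop}
\begin{proof}
We carry out the construction for an arbitrary $N$ and an arbitrary compact range of $\zeta$, and we choose the constants at the end. Each correction is computed from the identity
\begin{gather}\label{update}
E(\ell+B)=E(\ell)+\ell B+B\ell-ih\p_rB+B^2.
\end{gather}
All corrections will be holomorphic in $\zeta$, equal to their transposes, and in $\mci^1\cap\mca^{-\infty}$.

\emph{Step 1: the principal symbol.} Choose $\delta$ so that $|\eta|_{H(x)}^2\leq\frac12k^{-2}$ whenever $|\eta|^2\leq6\delta$. Take cut-off functions $\psi_0,\psi\in C_c^\infty(\mr;[0,1])$ such that $\psi_0=1$ on $[0,5\delta]$, $\operatorname{supp}\psi_0\subset(-\infty,6\delta)$, $\psi=1$ on $[0,4\delta]$ and $\operatorname{supp}\psi\subset(-\infty,5\delta)$. Define
\begin{gather*}
\ell_0=\big(1-\psi_0(|\eta|^2)\big)\ka^{-1}+\psi_0(|\eta|^2)\big(k^{-2}-|\eta|^2_{H(x)}\big)^{1/2},\qquad\Pi=\psi(\Lambda).
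\end{gather*}
We start with $\ell=m+\Op(\ell_0-\ka^{-1})$. Both $\ell-m$ and $L+m^2$ belong to $\mci^1$, and so $E(\ell)\in\mci^1$. The principal symbol of $E(\ell)$ vanishes for $|\eta|^2\leq5\delta$. Therefore
\begin{gather*}
E(\ell)=hE_0+E_2,\qquad E_0=h^{-1}\Pi E(\ell)\Pi\in\mci^1\cap\mca^{-\infty}.
\end{gather*}
The operator $E_2=E_2^t$ has the property required in (iii), and it will not be changed again.

\emph{Step 2: the subprincipal term.} The symbol of $E_0$ is even in $\eta$ and compactly supported in $\eta$, and it vanishes at $(x,\eta)=0$. By \eqref{collar} it has the form
\begin{gather*}
\sigma(E_0)=2\zeta\,\psi(|\eta|^2)^2\big(\ell_0\ka^{-1}-k^{-2}\big)+e,
\end{gather*}
with $e$ independent of $\zeta$. We add $h\Op(-\sigma(E_0)/2\ell_0)$ to $\ell$. By \eqref{update}, the new error is $h^2E_1+E_2$, with $E_1=E_1^t\in\mci^1$. As operators on $L^2(Y)$, we now have
\begin{gather}\label{subpr}
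\ell=\ell^\flat+h\zeta\Op(\ell_1)+O(h^2),\qquad\ell_1=(1-\psi^2)\ka^{-1}+\psi^2k^{-2}\ell_0^{-1}\geq c>0.
\end{gather}
Here $\ell^\flat$ is independent of $\zeta$ and has the real principal symbol $\ell_0$.

\emph{Step 3: the Taylor series at the corner.} Suppose that $E(\ell)=h^2E_1+E_2$, with $E_1=E_1^t\in\mci^j$ for some $j\geq1$. By Lemma \ref{taylor}, $E_1\equiv x^jF$ modulo $\mci^{j+1}$, where $F=F^t\in\Diff_h^j$ is holomorphic in $\zeta$. Consider the equation
\begin{gather}\label{homological}
mB+Bm+ihjB=-F,\qquad B\in\Diff_h^j.
\end{gather}
Its left side equals $(2m+ihj)B+[B,m]$. The map $B\mapsto[B,m]$ lowers the order of a differential operator, and $|2m+ihj|\geq2\re m\geq c>0$. Hence \eqref{homological} has a unique solution, which is found by descending induction on the order. It is holomorphic in $\zeta$, and $B^t=B$ by uniqueness.

We add $h^2B'$ to $\ell$, where $B'=\Pi x^jB\Pi$. Since $\Pi\equiv1$ and $\ell\equiv m$ modulo $\mci^1$, the new $E_1$ satisfies
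\begin{gather*}
E_1+\ell B'+B'\ell-ih\p_rB'+h^2(B')^2\equiv x^j(F+mB+Bm+ihjB)=0\pmod{\mci^{j+1}}.
\end{gather*}
After finitely many steps, $E_1\in\mci^N$.

\emph{Step 4: the constants.} The corrections of Step 3 are $O(h^2)$, so \eqref{subpr} still holds, with $\ell^\flat$ and $\ell_1$ independent of $N$ and of the range of $\zeta$. Since $\im\ell^\flat=O(h)$, the G{\aa}rding inequality gives
\begin{gather*}
h^{-1}\im\ell\geq c\im\zeta-C_0-O(h),\qquad\im\zeta\geq0,
\end{gather*}
where only the $O(h)$ term depends on $N$ and on the range of $\zeta$. We choose $M_1\geq1$ with $cM_1\geq C_0+2$, which fixes $\Omega$. By \eqref{subpr} we can then choose $A$, independently of $N$, so that (ii) holds for small $h$. Finally we choose $N\geq2A+3$.
\end{proof}

\section{The outgoing propagator}\label{sec-prop}

For $r\geq s\geq r_0$, let $U(r,s)$ be the solution operator for the equation $D_+u=0$:
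\begin{gather*}
\p_rU(r,s)=\tfrac ih\ell(r)U(r,s),\qquad U(s,s)=\Id.
\end{gather*}
The operator $\ell$ is bounded on every Sobolev space of $Y$, so $U$ is well defined on these spaces and holomorphic in $\zeta$. By Proposition \ref{riccati}(ii),
\begin{gather}\label{crude}
\|U(r,s)\|\leq e^{A(r-s)},\qquad\text{and}\qquad\|U(r,s)\|\leq e^{-(r-s)}\ \text{ if }\im\zeta\geq M_1.
\end{gather}
In this section all norms are taken on $Y$. We increase $r_0$ so that
\begin{gather}\label{smallx}
x\,\big|\{|\eta|^2,\ell_0\}\big|\leq\delta\qquad\text{for }r\geq r_0,\quad|\eta|^2\leq3\delta.
\end{gather}
We also fix $\psi_1\in C_c^\infty((-\infty,\delta);[0,1])$ with $\psi_1=1$ on $[0,\delta/2]$.

The next proposition gives the exact growth rate of outgoing solutions with low frequency data. It also shows that they do not see the error $E$.

\begin{prop}\label{propagator}
Let $\alpha=-\im\mu(\la,\cdot)$ and $t=r-s\geq0$. Uniformly for $s\geq r_0$, $\zeta\in\Omega$ and small $h$,
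\begin{gather}
\|e^{-\alpha t}U(r,s)\psi_1(\Lambda(s))\|\leq C,\label{exact}\\
\|E(r)U(r,s)\psi_1(\Lambda(s))\|\leq Ch^2e^{-(A+2)t}.\label{error}
\end{gather}
\end{prop}
\begin{proof}
Let $\|f\|=1$ and $u(r)=U(r,s)\psi_1(\Lambda(s))f$. We use the norms $\|u\|_{j,s}=\|(1+\Lambda(s))^{j/2}u\|$. Note that $\Lambda(r)=e^{-2t}\Lambda(s)$.

\emph{Step 1: Sobolev norms.} We claim that for every $j\geq0$,
\begin{gather}\label{sobolev}
\|u(r)\|_{j,s}\leq C_j\lan t\ran^je^{At}.
\end{gather}
The norm $\|u\|_{j,s}$ is uniformly equivalent to the sum of the norms $\|\mathcal Vu\|$. Here $\mathcal V$ runs over the products of at most $j$ operators $he^{-s}V_i$, where the $V_i$ are vector fields which span $TY$. Since $[V_i,\mca^0]\subset\mca^0$, we have $\|[\mathcal V,\ell(r)]u\|\leq Ch\|u\|_{j-1,s}$. Therefore
\begin{gather*}
\p_r\|\mathcal Vu\|\leq A\|\mathcal Vu\|+C\|u\|_{j-1,s}.
\end{gather*}
As $\|u(s)\|_{j,s}\leq C_j$, the claim follows by induction on $j$.

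\emph{Step 2: proof of \eqref{exact}.} Put $v=e^{-\alpha t}u$ and $\ell'=\ell-m$. Then
\begin{gather*}
\p_rv=i(\re\mu)v+\tfrac ih\,e^{-\alpha t}\ell'e^{\alpha t}v.
\end{gather*}
The $j$-fold commutator of $\ell'$ with $\alpha$ has norm $O((hx)^j)$, which is $O(he^{-jt})$ for $j\geq1$. We expand $e^{-\alpha t}\ell'e^{\alpha t}$ by Taylor's formula in the parameter $t$, to an order $J>2A+1$. The remainder is $O(t^Je^{2At}he^{-Jt})$, and so
\begin{gather*}
e^{-\alpha t}\ell'e^{\alpha t}=\ell'+O(he^{-t/2}).
\end{gather*}
Next, $\ell'\in\mci^1$ has a real principal symbol, so $h^{-1}\im\ell'\in\mci^1\cap\mca^0$. By \eqref{tay}, $\|h^{-1}(\im\ell')v\|\leq Ce^{-t}\|v\|_{1,s}$. By \eqref{sobolev}, $\|v\|_{j,s}\leq C_je^{(2A+1)t}$ for every $j$. Interpolation with $j\geq4A+2$ gives
\begin{gather*}
\|v\|_{1,s}\leq\|v\|^{1-1/j}\|v\|_{j,s}^{1/j}\leq Ce^{t/2}(\|v\|+1).
\end{gather*}
Altogether $\p_r\|v\|^2\leq Ce^{-t/2}(\|v\|^2+1)$, and Gronwall's inequality proves \eqref{exact}.

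\emph{Step 3: high frequencies.} Choose smooth nondecreasing functions $\vartheta_1,\dots,\vartheta_8$ which vanish on $(-\infty,\delta]$ and equal $1$ on $[3\delta,\infty)$, and such that $\vartheta_{j-1}=1$ near $\operatorname{supp}\vartheta_j$. Put $\Theta_j=\vartheta_j(\Lambda(r))$ and $\Theta_0=\Id$. For $j\geq1$ we have $\Theta_ju=0$ at $r=s$, and
\begin{gather*}
\p_r\|\Theta_ju\|^2\leq2A\|\Theta_ju\|^2+2\re\lan B_ju,u\ran,\qquad B_j=\Theta_j\big(\p_r\Theta_j+\tfrac ih[\Theta_j,\ell]\big).
\end{gather*}
By \eqref{smallx},
\begin{gather*}
\sigma(B_j)=(\vartheta_j\vartheta_j')(|\eta|^2)\big(-2|\eta|^2+x\{|\eta|^2,\ell_0\}\big)\leq0.
\end{gather*}
Moreover, $B_j-\Theta_{j-1}B_j\Theta_{j-1}$ is residual. The sharp G{\aa}rding inequality now yields
\begin{gather*}
\re\lan B_ju,u\ran\leq Ch\|\Theta_{j-1}u\|^2+Ch^8\|u\|^2.
\end{gather*}
By induction, $\|\Theta_ju\|^2\leq Ch^j\lan t\ran^je^{2At}$. In particular, $\|\Theta_8u\|\leq Ch^4e^{(A+1)t}$.

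On the other hand, $\Lambda(r)\geq\delta$ on the range of $\Theta_8$. By the spectral theorem and \eqref{sobolev},
\begin{gather*}
\|\Theta_8u\|_{4,r}\leq C\|\Lambda(r)^Nu\|\leq Ce^{-2Nt}\|u\|_{2N,s}\leq Ce^{(A+1-2N)t}.
\end{gather*}
Interpolating between the last two bounds gives $\|\Theta_8u\|_{2,r}\leq Ch^2e^{(A+1-N)t}$.

\emph{Step 4: proof of \eqref{error}.} The operator $E_2(1-\Theta_8)$ is residual, and $x\leq e^{-t}$. So Step 3 and \eqref{crude} give $\|E_2u\|\leq Ch^2e^{(A+1-N)t}$.

The operator $E_1$ is a finite sum of terms $BD$, with $B\in\mca^d$ for some $d\geq0$ and $D\in\mcd^N$. Since $D(r)=e^{-Nt}D(s)$, the estimate \eqref{sobolev} gives
\begin{gather*}
\|E_1u\|\leq Ce^{-Nt}\|u\|_{N+d,s}\leq Ce^{(A+1-N)t}.
\end{gather*}
As $N\geq2A+3$, this proves \eqref{error}.
\end{proof}

\section{The escape function and the real axis}\label{sec-escape}

From now on, norms are taken in $L^2(\intx,dv)$ unless we say otherwise. We put
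\begin{gather*}
\|u\|_*^2=\|\lan r\ran^{-\nu}u\|_{H_h^1}^2+\|1_{\{r\geq r_0\}}hx\,d_yu\|^2.
\end{gather*}
The following lemma is the only place where the hypothesis on the geodesics is used.

\begin{lemma}\label{mourre}
If $r_0$ is large enough, there exist $r_1>r_0$ and a symmetric operator
\begin{gather*}
\Gamma=\tfrac12\big(\phi(r)hD_r+hD_r\phi(r)\big)+\Gamma_c
\end{gather*}
with the following properties. The function $\phi$ is supported in the collar and is bounded together with its derivatives. The operator $\Gamma_c$ is a compactly microlocalized semiclassical pseudodifferential operator whose kernel is supported in $\{r<r_1\}^2$. For small $h$ and all $u\in H^2_h$,
\begin{gather}\label{mourre-est}
c\|u\|_*^2\leq\lan Z_1u,u\ran+C\|\chi u\|^2+C\|P_0u\|^2,\qquad Z_1=\tfrac ih[P_0,\Gamma].
\end{gather}
\end{lemma}
\begin{proof}
Let $\phi=\theta(r)\exp(-\int_r^\infty t^{-2\nu}dt)$, where $\theta$ is smooth and nondecreasing, vanishes for $r\leq r_0$, and equals $1$ for $r\geq r_0+1$. Then $\phi'\geq r^{-2\nu}\phi$.

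In the collar, $p=\xi^2+|\eta|^2_{H(x)}-k^{-2}$, where $\xi$ is dual to $r$ and $\eta$ is $x$ times the variable dual to $y$. For large $r_0$ we have $H_p\xi\geq|\eta|^2_{H(x)}-Cx$. Hence on $\Sigma$,
\begin{gather}\label{Hpinf}
H_p(\phi\xi)\geq\phi\big(2r^{-2\nu}\xi^2+|\eta|^2_{H(x)}-Cx\big)\geq\phi\big(r^{-2\nu}k^{-2}-Cx\big)\geq c\phi r^{-2\nu}.
\end{gather}

Let $F=\chi^2+\theta_1(r)$, where $\theta_1\geq0$ is smooth and is positive exactly for $r>r_0+2$. By hypothesis, every trajectory in $\Sigma$ meets $\{F>0\}$. By compactness, there is $T_0>0$ such that the average $\bar F$ of $F\circ e^{tH_p}$ over $|t|\leq T_0$ is positive on $\Sigma\cap\{r\leq r_0+2\}$. The function
\begin{gather*}
a_0=\frac1{2T_0}\int_{-T_0}^{T_0}\operatorname{sgn}(t)(T_0-|t|)\,F\circ e^{tH_p}\,dt
\end{gather*}
satisfies $H_pa_0=\bar F-F$ on $\Sigma$. Choose a real $a_c\in C_c^\infty(T^*\intx)$ which equals $a_0$ on $\Sigma\cap\{r\leq r_0+2\}$. Then $H_pa_c+\chi^2>0$ on $\Sigma\cap\{r\leq r_0+1\}$. Together with \eqref{Hpinf}, this shows that for a small $\eps>0$,
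\begin{gather}\label{positive}
H_p(\phi\xi+\eps a_c)+\chi^2>0\quad\text{on }\Sigma.
\end{gather}
Let $\Gamma_c$ be a symmetric, compactly supported quantization of $\eps a_c$.

Suppose first that $u$ is supported in $\{r>r_1\}$, where $r_1>r_0+1$ lies beyond the support of $\Gamma_c$. There we have
\begin{gather*}
Z_1=2hD_r\phi'hD_r-\tfrac12h^2\phi'''-\phi\,\p_rL|_{\zeta=0}.
\end{gather*}
By \eqref{collar}, with constants independent of $r_1$,
\begin{gather*}
\lan Z_1u,u\ran\geq c\|r^{-\nu}hD_ru\|^2+c\|hx\,d_yu\|^2-C\|x^{1/2}u\|^2-Ch^2\|r^{-\nu}u\|^2.
\end{gather*}
Integrating by parts in $\re\lan P_0u,r^{-2\nu}u\ran$ gives
\begin{gather*}
\|r^{-\nu}u\|^2\leq C\big(\|r^{-\nu}hD_ru\|^2+\|hx\,d_yu\|^2+\|P_0u\|^2\big).
\end{gather*}
Since $x^{1/2}r^\nu\to0$, these two bounds imply \eqref{mourre-est} for such $u$, if $r_1$ is large and $h$ is small. We fix this $r_1$.

Suppose next that $u$ is supported in $\{r<r_1+2\}$. By \eqref{positive}, if $C$ is large, the principal symbol of $Z_1+\chi^2+CP_0^2$ is positive and elliptic of order four over this compact region. So \eqref{mourre-est} follows from the G{\aa}rding inequality.

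For general $u$, use a partition of unity $\chi_1^2+\chi_2^2=1$ subordinate to the two regions. The commutators of $\chi_i$ with $Z_1$ and $P_0$ are compactly supported and are $O(h)$ from $H_h^1$ to $L^2$. They contribute $O(h)\|u\|_*^2$, which is absorbed by the left side.
\end{proof}

The usual positive commutator argument now gives the estimate above the real axis.

\begin{lemma}\label{realaxis}
For every $\beta\geq1$ there is $C>0$ such that
\begin{gather*}
\|\lan r\ran^{-\nu}R_\beta(\la)\lan r\ran^{-\nu}\|\leq C|\la|^{-1},\qquad\im\la>0,\quad\re\la>C.
\end{gather*}
\end{lemma}
\begin{proof}
By \eqref{trivial}, we may assume that $\la=h^{-1}+i\eps$ with $0<\eps\leq1$. Let $Pu=f$, with $u\in H_h^2$, and put $F=\|\lan r\ran^\nu f\|$. The imaginary and real parts of $\lan Pu,u\ran$ give
\begin{gather}\label{impart}
\eps\|u\|_{H_h^1}^2+\|\chi u\|^2\leq Ch^{-1}|\lan f,u\ran|\leq Ch^{-1}F\|u\|_*.
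\end{gather}
By \eqref{PP0}, $|P_0u-f|\leq Ch(\eps|u|+|\chi u|)$ pointwise. Therefore
\begin{gather*}
|\lan Z_1u,u\ran|\leq2h^{-1}|\lan P_0u,\Gamma u\ran|\leq C\big(h^{-1}F\|u\|_*+\eps\|u\|^2_{H_h^1}+\|\chi u\|\,\|u\|_*\big),\\
\|P_0u\|^2\leq2F^2+Ch^2\big(\eps\|u\|^2+\|\chi u\|^2\big).
\end{gather*}
Inserting these bounds and \eqref{impart} into \eqref{mourre-est}, we obtain $\|u\|_*\leq Ch^{-1}F$. This is the claim, since $R_\beta$ is $h^2P^{-1}$ up to the factors $k^{-1}$ and $\mcu$.
\end{proof}

\section{A formula for the continued resolvent}\label{sec-formula}

Let $\theta_2\in C^\infty(\mr;[0,1])$ vanish for $r\leq r_1$ and equal $1$ for $r\geq r_1+1$. Define
\begin{gather*}
q=\theta_2(r)\psi_1(\Lambda(r)),\qquad Q=\beta q^2,\\
Vf(r)=\int_{r_0}^rU(r,s)Q(s)f(s)\,ds,\qquad T=\Id+V.
\end{gather*}
The functions $qf$, $Qf$ and $Vf$ vanish for $r\leq r_1$, and we extend them by zero to $\intx$. The transpose of $V$ is
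\begin{gather*}
V^t=Q\mcg,\qquad\mcg f(s)=\int_s^\infty U(r,s)^tf(r)\,dr.
\end{gather*}
The families $T:L^2\to L^2_{\rm loc}$ and $T^t:L^2_{\rm comp}\to L^2$ are holomorphic in $\zeta$.

\begin{lemma}\label{remainder}
The operators $EV$, $V^tE$ and $V^tEV$, defined by their kernels in $r$, are holomorphic in $\zeta$ and are $O(h^2)$ on $L^2$.
\end{lemma}
\begin{proof}
For $EV$ this follows from \eqref{error} and Young's inequality. Since $E^t=E$, we have $V^tE=(EV)^t$.

The kernel of $V^tEV$ at $(s',s)$ is the integral over $r\geq\max(s,s')$ of
\begin{gather*}
Q(s')U(r,s')^tE(r)U(r,s)Q(s).
\end{gather*}
Let $t=r-s$ and $t'=r-s'$. We may apply \eqref{error} on either side of $E(r)$ and \eqref{crude} on the other side. So the norm of this operator on $L^2(Y)$ is at most
\begin{gather*}
Ch^2\min\big(e^{At'-(A+2)t},\,e^{At-(A+2)t'}\big)\leq Ch^2e^{-t-t'}.
\end{gather*}
Young's inequality applies again. All the integrals converge uniformly in $\zeta$, which gives holomorphy.
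\end{proof}

We can therefore define a holomorphic family $\widetilde P:H_h^2\to L^2$ by
\begin{gather}\label{Ptilde}
\widetilde P=P-ih(\ell Q+Q\ell)+h^2(Q^2-\p_rQ)+EV+V^tE+V^tEV.
\end{gather}

\begin{lemma}\label{damped}
There is $\beta\geq1$ such that, for small $h$ and all $\zeta\in\Omega$, the operator $\widetilde P$ is invertible and $\|\widetilde P^{-1}\|_{L^2\to L^2}\leq Ch^{-1}$.
\end{lemma}
\begin{proof}
By \eqref{PP0} and Lemma \ref{remainder},
\begin{gather*}
\widetilde P=P_0-ihB+O_{L^2\to L^2}(h^2),\qquad B=-2i\zeta k^{-2}+\beta k^{-2}\chi^2+\ell Q+Q\ell.
\end{gather*}
Since $\ell_0$ is bounded below, we have
\begin{gather}\label{ReB}
\re\lan Bu,u\ran\geq c_1\beta\big(\|qu\|^2+\|\chi u\|^2\big)-\big(C_1+O_\beta(h)\big)\|u\|^2,
\end{gather}
with $c_1,C_1>0$ independent of $\beta$.

Put $S=(P_0+i)^{-1}$ and
\begin{gather*}
G=S^*\Gamma S,\qquad Z=\tfrac ih[P_0,G]=S^*Z_1S.
\end{gather*}
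These operators are self-adjoint and uniformly bounded on $L^2$, and $G$ is also bounded on $H_h^2$. We claim that
\begin{gather}\label{comm}
[Z,G]=O(h),\qquad[B,G]=O(h)\qquad\text{on }L^2.
\end{gather}
Both claims follow from Leibniz' rule and the identity $[S,D]=-S[P_0,D]S$, together with its analogue for $S^*$. For the first, note that a commutator of two of the operators $P_0$, $\Gamma$, $Z_1$ gains a factor $h$ and one order in the scale $H_h^j$. For the second, it is enough to know that $[B,P_0]$ is $O(h)$ from $H_h^1$ to $L^2$ and that $[B,\Gamma]$ is $O(h)$ on $L^2$. This is clear for the multiplication operators in $B$. The remaining part $B_1=\ell Q+Q\ell$ lies in $\mca^{-\infty}$ and is supported in $\{r\geq r_1\}$. So $[B_1,\Gamma_c]=0$, while $[B_1,hD_r]$ and $[B_1,L|_{\zeta=0}]$ lie in $h\mca^{-\infty}$. This proves \eqref{comm}.

It follows that for each fixed $\tau$,
\begin{gather}\label{Ptau}
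P_\tau:=e^{-\tau G}\widetilde Pe^{\tau G}=P_0-ih(B+\tau Z)+O_{L^2\to L^2}(h^2).
\end{gather}

Let $u\in H_h^2$ and $v=iSu$. Then $\lan Z_1v,v\ran=\lan Zu,u\ran$ and $\|u-v\|=\|P_0v\|\leq\|P_0u\|$. For $r\geq r_1+1$ we have $1-q^2\leq2\delta^{-1}\Lambda$, and hence $\|v\|^2\leq\|qv\|^2+C\|v\|_*^2$. Applying \eqref{mourre-est} to $v$, we find constants $c_2,C_2>0$, independent of $\beta$, such that
\begin{gather*}
c_2\|u\|^2\leq\lan Zu,u\ran+C_2\big(\|qu\|^2+\|\chi u\|^2+\|P_0u\|^2\big).
\end{gather*}
We choose $\tau=(C_1+2)/c_2$, and then $\beta\geq\max(1,C_2\tau/c_1)$. By \eqref{ReB} and \eqref{Ptau}, for small $h$,
\begin{gather*}
-\im\lan P_\tau u,u\ran\geq h\|u\|^2-Ch\|P_0u\|^2.
\end{gather*}
Since $\|P_0u\|\leq\|P_\tau u\|+Ch\|u\|$, we conclude that $\|u\|\leq Ch^{-1}\|P_\tau u\|$.

The same argument applies to $P_\tau^*=P_0+ih(B^*+\tau Z)+O(h^2)$. So $P_\tau$ is invertible, with inverse $O(h^{-1})$, and the same is true of $\widetilde P$.
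\end{proof}

We fix this value of $\beta$.

\begin{prop}\label{formula}
For small $h$, the family $P^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues holomorphically from $\im\zeta>0$ to the interior of $\Omega$, and the continuation is
\begin{gather}\label{key}
P^{-1}=T\widetilde P^{-1}T^t.
\end{gather}
\end{prop}
\begin{proof}
The right side is holomorphic, so it suffices to prove \eqref{key} for $\im\zeta\geq M_1$. In that range, \eqref{crude} shows that $V$ and $\mcg$ are bounded on $L^2$. By differentiation, and by an integration by parts on functions $v$ with $v,D_rv\in L^2$, we have
\begin{gather*}
D_+V=-ihQ,\qquad V^tD_-=ihQ.
\end{gather*}
Recall also that $\chi$ vanishes near the collar. Using \eqref{factor}, we obtain on $H_h^2$
\begin{gather*}
PV=-ihD_-Q+EV,\qquad V^tP=ihQD_++V^tE,\qquad V^tPV=h^2Q^2+V^tEV.
\end{gather*}
In particular, $PT$ maps $H_h^2$ into $L^2$. Moreover,
\begin{gather*}
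ih(QD_+-D_-Q)=-ih(\ell Q+Q\ell)-h^2\p_rQ.
\end{gather*}
Comparing with \eqref{Ptilde}, we see that $T^tPT=\widetilde P$.

Let $f\in L^2$ and $u=T\widetilde P^{-1}T^tf$. Then $u\in L^2$, and $e=Pu-f\in L^2$ satisfies $T^te=0$. Put $v=\mcg e$, so that $e=-Qv$. In the collar,
\begin{gather*}
\p_rv=-e-\tfrac ih\ell v=\big(Q-\tfrac ih\ell\big)v.
\end{gather*}
Since $Q\geq0$ and $\im\ell\geq0$, the norm $\|v(r)\|_{L^2(Y)}$ is nondecreasing in $r$. It is also square integrable, so $v=0$ and $e=0$. Thus $u$ is the $L^2$ solution of $Pu=f$.
\end{proof}

\section{Resolvent estimates}\label{sec-est}

Two overlapping rectangles $h^{-1}+\Omega$ have a connected intersection which meets the upper half plane. So the continuations given by Proposition \ref{formula} agree, and $R_\beta(\la)$ is holomorphic in $\mco_{M+1,K}$ for large $K$.

\begin{prop}\label{beta-est}
If $K$ is large, then $\|w_\la R_\beta(\la)w_\la\|\leq C|\la|^{-1}$ for $\la\in\mco_{M,K}$.
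\end{prop}
\begin{proof}
For $\im\la\geq0$ this is Lemma \ref{realaxis}, together with its limit as $\im\la\downarrow0$.

Let $\zeta\in\Omega$ with $\gamma=-\im\zeta>0$. In the collar, $w_\la$ is comparable to $r^{-\nu}e^{-\alpha r}$, where $\alpha=-\im\mu(\la,y)$, and $\alpha\geq c\gamma$ by \eqref{alpha}. Since the multiplication operators $e^{-\alpha s}$ and $e^{-\alpha(r-s)}$ commute, \eqref{exact} gives
\begin{gather*}
\|e^{-\alpha r}Vf(r)\|_{L^2(Y)}\leq C\int_{r_0}^re^{-c\gamma s}\|f(s)\|_{L^2(Y)}\,ds\leq C\gamma^{-1/2}\|f\|.
\end{gather*}
As $\nu>\frac12$, it follows that $\|w_\la T\|=\|T^tw_\la\|\leq C\gamma^{-1/2}$. By \eqref{key} and Lemma \ref{damped},
\begin{gather}\label{almost}
\|w_\la R_\beta(\la)w_\la\|\leq Ch/\gamma.
\end{gather}
This proves the claim for $\gamma\geq1$.

To remove the factor $1/\gamma$ near the real axis, let $\omega_\la=\rho^{i\mu(\la,\cdot)}\lan\log\rho\ran^{-\nu}$. This weight is holomorphic in $\la$, and $|\omega_\la|=w_\la$ for $\im\la\leq0$. For $f_1,f_2\in C_c^\infty(\intx)$ of norm one in $L^2(d\mathrm{vol}_g)$, consider
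\begin{gather*}
\Phi(\zeta)=(\zeta^2-1)\lan\omega_\la R_\beta(\la)\omega_\la f_1,f_2\ran,\qquad|\re\zeta|\leq1,\quad-1\leq\im\zeta\leq0.
\end{gather*}
On the upper side of this rectangle, $|\Phi|\leq Ch$ by the case $\im\la=0$. On the lower side the same bound holds by \eqref{almost}. On the vertical sides it also follows from \eqref{almost}, because $|\zeta^2-1|\leq3\gamma$ there. By the maximum principle, $|\Phi|\leq Ch$ throughout. Taking $\re\zeta=0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
For $\im\la>0$, the resolvent identity gives
\begin{gather}
R=R_\beta-i\beta\la R_\beta\chi^2R_\beta-\beta^2\la^2R_\beta\chi(\chi R\chi)\chi R_\beta,\label{res-id}\\
\chi R\chi=F^{-1}\chi R_\beta\chi,\qquad F^{-1}=\Id-i\beta\la\chi R\chi,\qquad\text{where }F=\Id+i\beta\la\chi R_\beta\chi.\label{res-id2}
\end{gather}
By elliptic regularity, $\chi R_\beta\chi$ is compact. By the analytic Fredholm theorem, $F^{-1}$ is meromorphic in $\mco_{M,K}$, and hence so are $\chi R\chi$ and $R$. The identity \eqref{res-id} shows that these two families have the same poles. The weight $w_\la$ is comparable to $1$ on the support of $\chi$. So \eqref{res-id} and Proposition \ref{beta-est} give \eqref{gen-est} for $j=0$.

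The operator $w_\la\Delta_gw_\la^{-1}-\Delta_g$ is of first order, and its coefficients are bounded with respect to $g$, uniformly in $\la$. So for $u=w_\la R(\la)w_\la f$, the elliptic estimate gives
\begin{gather*}
\|u\|_{H^2}\leq C\big(|\la|^2\|u\|+\|f\|\big).
\end{gather*}
This is the case $j=2$, and the remaining cases follow by interpolation.

The family $F$ is bounded in $\mco_{M,K}$. By Cauchy's estimate, $\|F'\|\leq C$ in a disk of fixed radius about $\la_0$. By \eqref{res-id2}, $\|F(\la_0)^{-1}\|\leq\beta N_0$. A Neumann series shows that $\|F(\la)^{-1}\|\leq2\beta N_0$ for $|\la-\la_0|<(CN_0)^{-1}$. This completes the proof of Theorem \ref{general}.

Taking $\chi=0$ gives \eqref{main-est}. If $a,b>M/\ka_0$, then $\rho^a,\rho^b\leq Cw_\la$ by \eqref{alpha}. So $\rho^aR(\la)\rho^b$ is $O(|\la|^{-1})$. It is holomorphic in operator norm, because it is bounded and weakly holomorphic on a dense subspace.
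\end{proof}

We end this section by showing that \eqref{main-est} cannot be improved.

\begin{prop}\label{optimal}
Let $(\intx,g)$ be non-trapping, let $K$ be large, and let $\la\in\mco_{M,K}$ with $\im\la\leq0$.
\begin{enumerate}[(i)]
\item For every nonzero $\chi_0\in C_c^\infty(\intx)$ there is $c>0$, independent of $\la$, such that $\|\chi_0R(\la)\chi_0\|\geq c|\la|^{-1}$.
\item Let $a\in C^\infty(X;\mr)$ and $b,\nu'\in\mr$, and suppose that $\rho^a\lan\log\rho\ran^{-\nu'}R(\la)\rho^b$ is bounded on $L^2$. Then $a\geq\alpha_\la$ on $Y$. If $a=\alpha_\la$ on $Y$, then $\nu'>\frac12$.
\end{enumerate}
The analogue of (ii) for the weight on the right follows by transposition.
\end{prop}
\begin{proof}
For (i), take $u=a_1e^{i\varphi\re\la}$. Here $a_1\neq0$ is smooth with small compact support in $\{\chi_0\neq0\}$, and $\varphi$ is a real solution of $|d\varphi|_g=1$ near this support. Then $f=(\Delta_g-\knsq-\la^2)u$ is $O(|\la|)$ in $L^2$, and $R(\la)f=u$ by analytic continuation. This proves (i).

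For (ii), we use the usual formal outgoing solution, as in \cite{Bor}. For $j\geq1$ and a polynomial $p_j$ in $r$,
\begin{gather*}
(D_r^2-\mu^2)\big(e^{i(\mu+ij)r}p_j\big)=e^{i(\mu+ij)r}\big((D_r+\mu+ij)^2-\mu^2\big)p_j.
\end{gather*}
The operator on the right is invertible on polynomials, since $ij(2\mu+ij)\neq0$. By \eqref{collar}, for any $J$ we can therefore find inductively polynomials $p_j$ in $r$, smooth in $y$ and holomorphic in $\zeta\in\Omega$, such that $p_0=1$ and
\begin{gather*}
u=\theta_2(r)\sum_{j<J}e^{i(\mu+ij)r}p_j(r,y)\qquad\text{satisfies}\qquad Pu=O\big(x^{J-A-1}\big).
\end{gather*}
For $\im\zeta>0$ we have $u\in L^2$, so $u=P^{-1}(Pu)$. If $J$ is large, Theorem \ref{main} shows that this identity continues to $\im\zeta>-M$.

We take $J$ so large that also $Pu\in\rho^bL^2$. The hypothesis then implies that $\rho^a\lan\log\rho\ran^{-\nu'}u\in L^2(dv)$. Since $|u|=e^{\alpha_\la r}(1+o(1))$ as $r\to\infty$, this means that
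\begin{gather*}
\int_Y\int_{r_0}^\infty e^{-2(a|_Y-\alpha_\la)r}r^{-2\nu'}\,dr\,dy<\infty,
\end{gather*}
and (ii) follows.
\end{proof}

\section{Metrics with prescribed resonances}\label{sec-prescribe}

In this section we prove Theorem \ref{prescribe}, and $r$ now denotes the distance to the center of the ball. Let $\mce_0$ be the Fr\'echet space of real functions $\varphi\in C^\infty([0,\infty))$ which vanish on $[0,1]$ and which, together with all their derivatives, decay faster than any exponential. For $\varphi\in\mce_0$, let
\begin{gather*}
g_\varphi=dr^2+f(r)^2g_{\mathbb S^n},\qquad f=e^{\varphi}\sinh r.
\end{gather*}
In terms of $x=e^{-r}$ we have $x^2g_\varphi=dx^2+\frac14(1-x^2)^2e^{2\varphi}g_{\mathbb S^n}$, and $\varphi$ is a smooth function of $x$ which vanishes to infinite order at $x=0$. So $g_\varphi$ is asymptotically hyperbolic and agrees with $g_0$ to infinite order at the boundary. Its sectional curvatures are convex combinations of $-f''/f$ and $(1-(f')^2)/f^2$. They are uniformly close to $-1$ when $\varphi$ is small in $C^2$.

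On radial functions, $f^{n/2}(\Delta_{g_\varphi}-\frac{n^2}4)f^{-n/2}=D_r^2+W_\varphi$, where
\begin{gather}\label{potential}
W_\varphi=\frac{n(n-2)}{4\sinh^2r}+\frac n2\big(\varphi''+n\varphi'\coth r\big)+\frac{n^2}4(\varphi')^2.
\end{gather}
Consider the equation $(D_r^2+W_\varphi-\la^2)v=0$ for $\re\la>0$. Let $v_\la$ be the solution for which $f^{-n/2}v_\la$ is smooth on the ball and equals $1$ at the center.

For $\varphi=0$, the Frobenius method gives two independent solutions
\begin{gather}\label{frob}
e_{\pm\la}(r)=e^{\pm i\la r}\Big(1+\sum_{l\geq1}c_l(\pm\la)e^{-2lr}\Big).
\end{gather}
For general $\varphi$, we define a solution $e_\la^\varphi$ on $r\geq1$ by the Volterra equation
\begin{gather*}
e_\la^\varphi(r)=e_\la(r)+\int_r^\infty\frac{e_\la(t)e_{-\la}(r)-e_\la(r)e_{-\la}(t)}{2i\la}\,(W_\varphi-W_0)(t)\,e_\la^\varphi(t)\,dt.
\end{gather*}
The iteration converges because $W_\varphi-W_0$ decays faster than any exponential. Hence the Wronskian $J_\varphi(\la)=v_\la\p_re_\la^\varphi-e_\la^\varphi\p_rv_\la$ is holomorphic in $\re\la>0$ and continuous in $\varphi\in\mce_0$.

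For $\im\la>0$, the resolvent of $D_r^2+W_\varphi$ has the kernel
\begin{gather*}
-J_\varphi(\la)^{-1}\,v_\la(\min(r,r'))\,e_\la^\varphi(\max(r,r')).
\end{gather*}
By analytic continuation, every zero of $J_\varphi$ is a resonance of $g_\varphi$.

The next lemma creates one more zero and keeps the previous ones.

\begin{lemma}\label{step}
Let $\la_1,\dots,\la_k$ be distinct, with $\re\la_j>0$ and $t_j=-\im\la_j>0$. Let $\varphi\in\mce_0$ have compact support and satisfy $J_\varphi(\la_j)=0$ for $j<k$. Then for every large $s$ there is a real $\varphi_s\in C_c^\infty((s,s+1))$ such that
\begin{gather*}
J_{\varphi+\varphi_s}(\la_j)=0\quad\text{for }j\leq k,\qquad\sup|\p_r^l\varphi_s|\leq C_le^{-2t_ks}\quad\text{for all }l,
\end{gather*}
with $C_l$ independent of $s$.
\end{lemma}
\begin{proof}
Beyond the support of $\varphi$ we have $v_{\la_j}=A_je_{\la_j}+B_je_{-\la_j}$, and $B_j=0$ for $j<k$. No $A_j$ vanishes. Indeed, $e_{-\la_j}$ decays exponentially, so otherwise $\Delta_{g_\varphi}$ would have the non-real eigenvalue $\frac{n^2}4+\la_j^2$.

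The $2k$ numbers $\la_j,-\bar\la_j$ are distinct. So the real and imaginary parts of the functions $e^{2i\la_jr}$ are linearly independent on $(0,1)$. Hence there is a real subspace $\mathcal B\subset C_c^\infty((0,1);\mr)$ of dimension $2k$ on which the map
\begin{gather*}
\psi\longmapsto\Big(\int\psi(r)e^{2i\la_jr}\,dr\Big)_{j\leq k}\in\mathbb C^k
\end{gather*}
is an isomorphism.

Let $\psi\in\mathcal B$, let $s$ lie beyond the support of $\varphi$, and consider the equation with potential $W_{\varphi+\psi(\cdot-s)}$ and $\la=\la_j$. Let $y_j$ be its solution which equals $e^{-i\la_js}e_{\la_j}$ for $r\geq s+1$. Between the support of $\varphi$ and $s$ we have
\begin{gather*}
y_j=a_je^{-i\la_js}e_{\la_j}+b_je^{i\la_js}e_{-\la_j}.
\end{gather*}
Put $\Phi_j=b_j/a_j$. The Wronskian of the perturbed problem vanishes at $\la_j$ as soon as
\begin{gather}\label{match}
\Phi_j=e^{-2i\la_js}B_j/A_j.
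\end{gather}

Translate $r$ by $s$. By \eqref{potential} and \eqref{frob}, the equation and the two normalized solutions $e^{\mp i\la_js}e_{\pm\la_j}$ then depend on $s$ only through $z=e^{-2s}$, and they are smooth at $z=0$. So $\Phi=(\Phi_1,\dots,\Phi_k)$ is a smooth function of $(\psi,z)$ near $(0,0)$, and $\Phi(0,z)=0$.

At $z=0$ the potential is $W=\frac n2(\psi''+n\psi')+\frac{n^2}4(\psi')^2$. Differentiating the Wronskian of $y_j$ and $e^{i\la_jr}$ gives $2i\la_jb_j=\int Wy_je^{i\la_jr}dr$. Linearizing at $\psi=0$ and integrating by parts, we get
\begin{gather*}
d_\psi\Phi_j(0,0)\psi=\frac n2(2i\la_j-n)\int\psi(r)e^{2i\la_jr}\,dr.
\end{gather*}
Since $\re\la_j\neq0$, the factors $2i\la_j-n$ are nonzero. Thus $d_\psi\Phi(0,0):\mathcal B\to\mathbb C^k$ is an isomorphism.

The right side of \eqref{match} vanishes for $j<k$ and is $O(e^{-2t_ks})$ for $j=k$. By the inverse function theorem with the parameter $z$, for large $s$ the system \eqref{match} has a solution $\psi\in\mathcal B$ of size $O(e^{-2t_ks})$. We take $\varphi_s=\psi(\cdot-s)$.
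\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribe}]
The set of resonances is invariant under $\la\mapsto-\bar\la$. So we may assume that the $\la_j$ are distinct and that $\re\la_j>0$. Put $t_j=-\im\la_j$, and fix a small $\eps'>0$.

We start from $\varphi=0$ and apply Lemma \ref{step} repeatedly, taking $s$ large at each step. This gives compactly supported functions $\varphi_1,\varphi_2,\dots\in\mce_0$ such that
\begin{gather*}
J_{\varphi_1+\dots+\varphi_k}(\la_j)=0\quad\text{for }j\leq k,\qquad\sup_re^{t_kr}|\p_r^l\varphi_k(r)|\leq2^{-k}\eps'\quad\text{for }l\leq k+2.
\end{gather*}
Since $t_k\to\infty$, the series $\varphi=\sum_k\varphi_k$ converges in $\mce_0$. By continuity, $J_\varphi(\la_j)=0$ for every $j$, so every $\la_j$ is a resonance of $g_\varphi$. Finally, $\varphi$ and its first two derivatives are bounded by $\eps'$. This gives the curvature bounds if $\eps'$ is small enough.
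\end{proof}

\end{document}
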